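\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bQp}{{\bf Q}_p}
\newcommand{\Xb}{{\overline X}}
\newcommand{\Yb}{{\overline Y}}
\newcommand{\Eb}{{\overline E}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tN}{\widetilde N}
\newcommand{\ord}{\mathop{\rm ord}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\begin{document}
\title{On the Hodge--Tate conjecture for varieties with totally
degenerate reduction over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Raskind and Xarles, the $p$-adic cohomology of a
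variety with totally degenerate reduction is built from Tate twists of
rational vector spaces. The extension classes between consecutive
pieces form the enriched monodromy operator, whose kernels were
expected to describe algebraic cycles and coniveau. With rational
coefficients this is true for divisors. We show that in dimension $d$
it is false, for every $p$, in every codimension $2\le i\le d-2$. The
corresponding prediction for $p$-adic intermediate Jacobians fails for
$2\le i\le d-1$. The examples come from an explicit family of
Calabi--Yau threefolds, and the obstruction lies in $H^1(K,\bQp(2))$.
\end{abstract}
\parindent=0cm
\parskip=5pt
{\bf AMS Subject Classification}: 14C25, 14F30 (primary) and 14G20,
14J32 (secondary)

\section*{Introduction}

Let $K$ be a finite extension of $\bQp$, and let $E_1,E_2$ be Tate
elliptic curves over $K$ with parameters $q_1,q_2$. The curves are
isogenous exactly when $q_1^m=q_2^n$ for some positive integers $m,n$.
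Now $q_i$ is the class of the Tate module of $E_i$, viewed as an
extension of $\bZ_p$ by $\bZ_p(1)$. Thus a rational linear relation
between extension classes produces an algebraic cycle on
$E_1\times E_2$.

Raskind and Xarles [RX1] set up a framework for generalizing this. If
$X$ has totally degenerate reduction, then $H^n(\Xb,\bQp)$ has a
filtration with graded quotients $T^{n-2j}_j\otimes\bQp(-j)$, where the
$T^i_j$ are $\bQ$-vector spaces formed from Chow groups of the special
fibre. The extensions between consecutive quotients give the {\it
enriched monodromy operator}
$$\tN:\ T^i_j\to T^{i+2}_{j-1}\otimes H^1(K,\bQp(1)).$$
Their main purpose was to apply this to algebraic cycles. In [RX2] the
operator $\tN$ supplies the periods of $p$-adic intermediate Jacobians.
The introduction to [RX1] announces a conjecture of Hodge--Tate type
[R], according to which kernels of enriched monodromy operators should
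describe the coniveau filtration. We take its basic case, in rational
form, to be:

\begin{itemize}
\item[(HT)] {\it Every element of $T^0_i$ that is killed by $\tN$ is
the class of an algebraic cycle of codimension $i$ with rational
coefficients.}
\end{itemize}

For divisors, (HT) follows from the semi-stable $p$-adic Lefschetz
$(1,1)$ theorem [Y]; see also the result of Raskind announced in [RX1].
Gregory and Liedtke [GL] showed that the stronger statement with
$\bQp$-coefficients fails for divisors on some abelian surfaces, because
the kernel of $\tN$ on $T^0_1\otimes\bQp$ need not be spanned by
rational classes. Their examples do not affect (HT), and as far as we
know the rational statement has remained open in higher codimension.

In this paper we show that (HT) is false for every $p$, every dimension
$d$ and every $i$ with $2\le i\le d-2$ (Theorem 2 of \S 6). The failure
has nothing to do with rationality. In our examples the kernel of $\tN$
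is defined over $\bQ$, and it is strictly larger than the space of
Galois invariants.

The source of the examples is a threefold $Y$ (Theorem 1 of \S 6). The
structure $(T,\tN)$ attached to $H^3(Y)$ has as a direct summand the one
attached to $H^1(E)(-1)$, for a Tate curve $E$. Nevertheless $H^3(Y)$
has no nonzero class of coniveau one. This rules out every description
of coniveau in terms of $(T,\tN)$ that respects direct sums, so the
conclusion does not depend on the exact wording of the conjecture. Our
results are negative ones: we construct no new cycles, and we do not
prove the corrected conjecture stated in Remark 2.

Here is an outline. In \S 2 we express $\tN$ through the first term
$g_1$ of a unipotent operator $g=1+g_1+g_2+\cdots$ which gives the
position of the Hodge filtration. In \S 3 we prove that the mirrors of
bicubic threefolds have totally degenerate reduction near the large
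complex structure limit, and in \S 4 we compute $g$ for them. Along
suitable curves in the parameter space there is a power series $h(z)$
such that the condition on $g_1$ is $h'(z)=0$, while algebraicity also
requires $h(z)=0$. In \S 5 we find a critical point of $h$ that is not a
zero. This is possible because the slope $a/b$ of the curve can be close
to $1$ as a real number and close to $0$ as a $p$-adic number.

The computation of \S 4 follows Deligne's description of maximal
degenerations [De2] and its $p$-adic version, due to Kontsevich, Schwarz
and Vologodsky (see [Vo]). The family and its periods are well known in
mirror symmetry ([Ba], [HKTY]). The idea of balancing two instanton
terms along a rational direction is borrowed from the construction of
complex flux vacua with small superpotential in [DKMM].

\section{Notation and Preliminaries}

Throughout, $K$ is a finite extension of $\bQp$, with absolute Galois
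group $G$ and uniformizer $\pi$. We write $W$ for the Witt vectors of
the residue field, $K_0=W[1/p]$, and $\sigma$ for the Frobenius of
$K_0$. The valuations $v$ and $\ord$ are normalized by $v(p)=1$ and
$\ord\pi=1$, and the logarithm by $\log\pi=0$.

Let $X$ be a smooth projective variety over $K$ with split totally
degenerate reduction ([RX1], Definition 1). Thus $X$ has a strictly
semi-stable model, with projective special fibre, such that each
intersection $Z$ of components of that fibre has these properties:
\begin{itemize}
\item[a)] its geometric Chow groups are finitely generated, are defined
over the residue field modulo torsion, and satisfy the Hodge index
theorem;
\item[b), c)] modulo torsion, the cycle maps identify its $\ell$-adic
and crystalline cohomology with these groups, tensored with $\bZ_\ell$
and with the Witt vectors.
\end{itemize}
Condition d) is that the special fibre be ordinary; it holds if every
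$Z$ is ordinary.

We use $T^i_j$ for the homology groups of the Chow complexes of [RX1],
\S 3, {\it tensored with $\bQ$}. When a degree $n$ is fixed we put
$T_j=T^{n-2j}_j$ and $T=\bigoplus T_j$. Let $D$ be the $n$-th
log-crystalline cohomology of the special fibre, tensored with $K_0$. It
carries a Frobenius $\Phi$ and a monodromy operator $N$. The Hyodo--Kato
isomorphism $\rho_\pi:D_K\to H^n_{dR}(X/K)$ gives $D_K=D\otimes K$ a
Hodge filtration $F^\bullet$, and $D=D_{st}(H^n(\Xb,\bQp))$ by [Tsu]. We
use the following results of [RX1] (Proposition 1, Corollary 3,
Theorems 2 and 3, Remark 6).
\begin{itemize}
\item[(1.1)] $D=\bigoplus D_j$ with $D_j=T_j\otimes K_0$, and $\Phi$
acts on $D_j$ as $p^j\otimes\sigma$.
\item[(1.2)] $N$ is induced by $\bQ$-linear maps $T_j\to T_{j-1}$, and
$N^{2j-n}:T_j\to T_{n-j}$ is bijective for $2j\ge n$.
\item[(1.3)] Put $U_j=\bigoplus_{k\le j}D_k$. Then
$D_K=(U_{j-1})_K\oplus F^j$, so that $\dim T_j=h^{j,n-j}$. The $U_j$
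correspond to subrepresentations of $H^n(\Xb,\bQp)$, with graded
quotients $T_j\otimes\bQp(-j)$.
\end{itemize}

\section{Enriched monodromy and Galois invariants}

After twisting by $j$, the subquotient $U_j/U_{j-2}$ corresponds to an
extension
$$0\to T_{j-1}\otimes\bQp(1)\to M_j\to T_j\otimes\bQp\to 0.$$

\begin{definition}
The {\rm enriched monodromy operator} is the connecting map
$\tN:T_j\otimes\bQp\to T_{j-1}\otimes H^1(K,\bQp(1))$ of this extension.
A graded subspace $T'\subset T$ is {\rm stable} if
$\tN T'_j\subset T'_{j-1}\otimes H^1(K,\bQp(1))$ for all $j$.
\end{definition}

By (1.3), for $x\in(D_j)_K$ there is a unique $gx\in F^j$ with
$gx-x\in(U_{j-1})_K$. This defines a $K$-linear operator
$$g=1+g_1+g_2+\cdots,\qquad g_r(D_j)\subset(D_{j-r})_K .$$
Its formation commutes with tensor products.

\begin{lemma}
Let $x\in T_j\otimes\bQp$.
\begin{itemize}
\item[(i)] $x$ comes from an element of $H^n(\Xb,\bQp(j))^G$ if and only
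if $Nx=0$ and $gx=x$. This identifies the invariants with a subspace of
$T_j\otimes\bQp$.
\item[(ii)] Let $S\subset T_{j-1}$ be a subspace. Then $\tN x$ lies in
$S\otimes H^1(K,\bQp(1))$ if and only if $Nx\in S\otimes\bQp$ and
$g_1x\in S\otimes K$. In particular $\tN x=0$ if and only if
$Nx=g_1x=0$.
\end{itemize}
\end{lemma}

{\bf Proof}: The invariants of the $j$-th twist of a semi-stable
representation are the elements of its $D_{st}$ that lie in $F^j$ and
satisfy $\Phi=p^j$ and $N=0$. By (1.1) we have
$D^{\Phi=p^j}=T_j\otimes\bQp$, and $x\in F^j$ means $gx=x$. This proves
(i). The first condition in (ii) says that $x$ lifts to an invariant of
$M_j/(S\otimes\bQp(1))$. So (ii) follows by the same argument, applied
to $U_j/(U_{j-2}+S\otimes K_0)$.

\begin{remark}
For an abelian variety we have $g=\exp(g_1)$ on $H^1$, hence on all of
the cohomology. So there $\tN x=0$ is equivalent to Galois invariance.
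The same holds for divisor classes on any $X$, since $g_r$ kills $T_1$
for $r\ge2$. The difference between the two parts of Lemma 1 is
therefore invisible in the examples of [RX2] and [GL].
\end{remark}

\section{A family of threefolds with totally degenerate reduction}

We begin with a criterion for total degeneracy. Call a variety {\it
paved} if it is a finite disjoint union of locally closed subvarieties,
each isomorphic to an open subset of an affine space.

\begin{lemma}
Let $Z$ be smooth, projective and paved. Then its Chow groups are
generated by the closures of the pieces, and $Z$ has properties b) and
c). In particular it has no cohomology of odd degree. In characteristic
$p$, $Z$ is ordinary.
\end{lemma}

{\bf Proof}: The localization sequence gives the first assertion. It
also shows that $CH(Z)\otimes CH(Z')\to CH(Z\times Z')$ is onto for
every $Z'$ (compare [To]). So the diagonal is $\sum a_r\times b_r$ in
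$CH(Z\times Z)$. Hence $x=\sum\deg(x\cdot a_r)\,b_r$ for every $x$ in
the Chow ring, or in the $\ell$-adic, crystalline or Hodge cohomology.
This gives b) and c).

It also shows that $H^r(Z,\Omega^s)$ is spanned by cycle classes. In
characteristic $p$ these come from the cohomology of the sheaf
$Z\Omega^s$ of closed forms [Gr]. Assume that $H^*(Z,d\Omega^{s-1})=0$,
which is trivial for $s=0$. By the Cartier isomorphism,
$H^r(Z,Z\Omega^s)$ and $H^r(Z,\Omega^s)$ have the same dimension. The
natural map between them is onto, hence bijective, and therefore
$H^*(Z,d\Omega^s)=0$. By induction $Z$ is ordinary.

\begin{definition}
A {\rm paved family} is a projective scheme $\cX$ over $W[[T]]$ with the
following properties. It is locally smooth over a scheme
$x_1\cdots x_k=T$, and the components of the fibre $T=0$ are smooth over
$W$. Moreover the open strata of that fibre have paved generic and
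special fibres over $W$.
\end{definition}

\begin{lemma}
Let $X/K$ be the fibre at $T=\pi$ of a paved family. Let $E/K$ be a Tate
curve whose parameter satisfies $\ord q\ge3$. Then $X\times\bP^m$ and
$X\times E\times\bP^m$ have split totally degenerate reduction for all
$m\ge0$.
\end{lemma}

{\bf Proof}: For $X$ itself, Lemma 2 gives everything except the Hodge
index theorem. Each intersection of components lifts to $W$ together
with its polarization. The specialization map on geometric Chow groups
is an isomorphism over $\bQ$, since after tensoring with $\bQ_\ell$ both
sides become the $\ell$-adic cohomology. So the index theorem follows
from the Hodge--Riemann relations in characteristic zero.

The product of a paved family with $\bP^m$ is a paved family. Next, lift
$q$ to a unit times a power of $T$. The Tate model with this parameter,
whose fibre at $T=0$ is a polygon, is a paved family. Its product with
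$\cX$ is locally given by $x_1\cdots x_k=T=yz$. Blowing up the products
of components in succession makes it strictly semi-stable [Ha]. This is
a toroidal modification, so over each open stratum it is a union of
torsors under split tori. Such torsors are trivial over an open subset
of affine space, and we again get a paved family.

Now let $Y^\circ_{s,t}\subset\bG_m^4$ be the hypersurface
$$f:=1-x_1-x_2-\frac{s}{x_1x_2}-y_1-y_2-\frac{t}{y_1y_2}=0 .$$
Let $m_0=0,m_1,\dots,m_6\in\bZ^4$ be the exponents of the seven terms,
in this order. Given positive integers $a,b$, substitute
$$s=u_1\tau^a,\qquad t=u_2\tau^b .$$
The seven terms then define linear forms $l_0=0,l_1,\dots,l_6$ on the
space $\bR^4\times\bR_{\ge0}$ of weights $(w,w_0)$ of $(x,y,\tau)$. They
satisfy $l_1+l_2+l_3=aw_0$ and $l_4+l_5+l_6=bw_0$.

Call a fan with support $\bR^4\times\bR_{\ge0}$ {\it admissible for
$(a,b)$} if it is regular and projective, $\min l_i$ is linear on each
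cone, and the primitive generator of each ray has $w_0\in\{0,1\}$. By
[KKMS], Chapter III, an admissible fan exists for some multiple
$(ma,mb)$. (Start from a regular projective fan, subdivide the compact
part of the slice $w_0=1$, and take joins with the cones in $w_0=0$.) If
one exists for $(a,b)$, then the standard subdivision of a dilated
simplex refines it to one for $(ea,eb)$, for every $e\ge1$, without
changing the cones in $w_0=0$.

Fix an admissible fan. Let $P$ be its toric scheme over $\bZ$, and let
$\cY$ be the closure of $f=0$ in $P\times\bG_m^2$, where $\bG_m^2$ has
coordinates $u_1,u_2$. Let $Y_{s,t}$ be the closure of $Y^\circ_{s,t}$
in the toric variety defined by the cones in $w_0=0$.

\begin{lemma}
There is an open neighbourhood $B$ of $\tau=0$ in
${\rm Spec}\,\bZ[u_1^{\pm1},u_2^{\pm1},\tau]$ over which $\cY$ is
locally smooth over schemes $x_1\cdots x_k=\tau$. Its pullback to
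$W[[T]]$, by $\tau=T$ and any units $u_i=u_i(T)$, is a paved family. The
boundary divisors of $Y_{s,t}$ are smooth and paved.
\end{lemma}

{\bf Proof}: Let $(w,w_0)\ne0$. Suppose that $l_1,l_2,l_3$ all attain
the minimum of the $l_i$ there. The minimum is then $aw_0/3$, and it is
at most $l_0=0$. So $w_0=0$ and the minimum is $0$. As $l_4+l_5+l_6=0$,
all the $l_i$ vanish, and $w=0$, a contradiction. The same applies to
$l_4,l_5,l_6$. Hence the $m_i$ for which the minimum is attained are
among the vertices of a unimodular simplex: $0$, two of $m_1,m_2,m_3$,
and two of $m_4,m_5,m_6$.

It follows that on each orbit of $P$ other than the open one, the local
equation of $\cY$ restricts to $1+c_1z_1+\cdots+c_rz_r$. Here the $c_i$
are units of $\bZ[u_1^{\pm1},u_2^{\pm1}]$. The $z_i$ are part of a basis
of the characters of the orbit, and that basis may be taken to contain
$\tau$ too if $\tau\ne0$ on the orbit. So $\cY$ meets all these orbits
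transversally, in open subsets of affine spaces. Since $P$ is strictly
semi-stable over the $\tau$-line, $\cY$ has the stated local form along
$\tau=0$. By properness it has that form over a neighbourhood $B$. The
remaining assertions follow from the description of the intersections.

The Newton polytope of $f$ is reflexive and has seven lattice points. By
[DK] and [Ba], \S 4, the smooth threefolds $Y_{s,t}$ have
$h^{1,0}=h^{2,0}=0$, and the weight three part of $H^3(Y^\circ_{s,t})$
has Hodge numbers $(1,2,2,1)$. That part is $H^3(Y_{s,t})$, since the
boundary divisors have no $H^1$. In particular $H^3(Y_{s,t})$ does not
depend on the fan. The line $F^3$ is spanned by
$$\omega={\rm Res}\ \frac1f\,
\frac{dx_1}{x_1}\frac{dx_2}{x_2}\frac{dy_1}{y_1}\frac{dy_2}{y_2}.$$

\section{The log-crystalline cohomology of the family}

In characteristic zero, $Y_{s,t}$ is smooth unless
$3s^{1/3}+3t^{1/3}=1$, a curve that does not pass through the origin.
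Let $\cH$ be the third relative de Rham cohomology on the complement of
this curve in $\bG_m^2$.

The local monodromies of $\cH$ around $s=0$ and $t=0$ are unipotent.
Indeed, they are realized by loops in $u_1$ and $u_2$, and these act
trivially on the $E_1$-term of Steenbrink's spectral sequence [St] for
$\tau\to0$, by Lemmas 2 and 4. So $\cH$ has a canonical extension [De1].
Let $V$ be its fibre at the origin, tensored with $\bQp$. Over
$\bQp[[s,t]]$ the extension is canonically $V[[s,t]]$, with connection
$$\nabla_{\theta_i}=\theta_i+N_i,\qquad
\theta_1=s\,\partial/\partial s,\quad\theta_2=t\,\partial/\partial t .$$
Here $N_1,N_2$ are commuting nilpotent operators on $V$. The Poincar\'e
pairing is constant in this frame, and the $N_i$ are skew for it. We
write $H=N_1+N_2$, and $|d|=d_1+d_2$ for $d=(d_1,d_2)$.

\begin{lemma}
There is $\omega_0\in V$ with $N_1^3\omega_0=N_2^3\omega_0=0$ such that
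$\omega=I\,\omega_0$, where
$$I=\sum_{d_1,d_2\ge0}
\frac{\prod_{k=1}^{3|d|}(k+3H)}
{\prod_{k=1}^{d_1}(k+N_1)^3\prod_{k=1}^{d_2}(k+N_2)^3}\ s^{d_1}t^{d_2}.$$
This series converges for $v(s),v(t)>0$.
\end{lemma}

{\bf Proof}: For the general polynomial $c_0-\sum c_ix^{m_i}$, the
operators $\partial_{c_1}\partial_{c_2}\partial_{c_3}$ and
$-\partial_{c_0}^3$ have the same effect on its reciprocal. The class of
the residue is $c_0^{-1}\omega$, with $s=c_1c_2c_3/c_0^3$ and
$t=c_4c_5c_6/c_0^3$. Writing $\theta=\theta_1+\theta_2$, we get
$$\nabla_{\theta_1}^3\omega=
s\,(3\nabla_\theta+1)(3\nabla_\theta+2)(3\nabla_\theta+3)\,\omega,$$
and the same equation with $\theta_2$ and $t$. Expand
$\omega=\sum\omega_ds^{d_1}t^{d_2}$, allowing poles of finite order.
Then
$$(d_1+N_1)^3\omega_d=\prod_{k=3|d|-2}^{3|d|}(k+3H)\ \omega_{d-(1,0)},$$
and similarly for $d_2$. Since $d_i+N_i$ is invertible for $d_i\ne0$,
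there are no poles, $N_i^3\omega_0=0$, and $\omega=I\omega_0$. The
coefficient of $s^{d_1}t^{d_2}$ in $I$ is a multinomial coefficient
times a polynomial of bounded degree, with integer coefficients, in the
$N_i/k$ for $k\le3|d|$. So its valuation is at least $-O(\log|d|)$.

\begin{proposition}
Suppose that there is an admissible fan for $(a,b)$. Then there is an
operator $\Phi$ on $V$, with $N_i\Phi=p\Phi N_i$ for $i=1,2$, that has
the following property. Let $K/\bQp$ be any finite extension, and let
$s,t\in K$ satisfy $(\ord s,\ord t)=(ea,eb)$ for some integer $e\ge1$.
Then $Y_{s,t}$ is the fibre at $\pi$ of a paved family, and in degree
three:
\begin{itemize}
\item[(i)] $D=V\otimes K_0$, with Frobenius $\Phi\otimes\sigma$ and
monodromy $N=\pm e(aN_1+bN_2)$;
\item[(ii)] if $\eta$ is one of
$\omega,\nabla_{\theta_1}\omega,\nabla_{\theta_2}\omega$, and
$\eta(s,t)\in V\otimes K$ is the value of its expansion, then the class
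of $\eta$ in $H^3_{dR}(Y_{s,t}/K)$ corresponds under $\rho_\pi$ to
$$\exp(N_1\log s+N_2\log t)\,\eta(s,t).$$
\end{itemize}
\end{proposition}

{\bf Proof}: The relative log de Rham cohomology of $\cY$ over $B_\bQ$
is locally free, commutes with base change, and has nilpotent residue
along $\tau=0$ ([St], [IKN]). It is therefore the pullback of the
canonical extension of $\cH$. On $\tau=0$ it is the trivial bundle with
fibre $V$, on which $u_i\partial/\partial u_i$ acts as
$u_i\partial/\partial u_i+N_i$.

Over $\bZ_p\langle u_1^{\pm1},u_2^{\pm1}\rangle$, the log de Rham
cohomology of the fibre $\tau=0$ is the log-crystalline cohomology of
its reduction ([Ka], Theorem 6.4). Thus the lifting
$(u_i,\tau)\mapsto(u_i^p,\tau^p)$ gives it a horizontal Frobenius, with
matrix $\sum_{n\in\bZ^2}\Phi_nu^n$, say. Horizontality means that
$$n_i\Phi_n=p\Phi_nN_i-N_i\Phi_n .$$
The right side is a nilpotent linear function of $\Phi_n$. So $\Phi_n=0$
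for $n\ne0$, and $\Phi:=\Phi_0$ satisfies $N_i\Phi=p\Phi N_i$.

Now refine the fan to an admissible fan for $(ea,eb)$. The new family
maps to the old one over $\tau\mapsto\tau^e$. The induced map on
cohomology is the identity of $V$ and commutes with Frobenius. So $\Phi$
is unchanged, and we may assume that $e=1$.

Write $s=u_1(\pi)\pi^a$ and $t=u_2(\pi)\pi^b$, where $u_i(T)\in W[T]$
and $u_i(0)$ is a Teichm\"uller unit. Lemma 4 gives the paved family.
The point $(u_1(0),u_2(0))$ is compatible with the Frobenius lifting, so
(i) follows by base change.

For (ii) we recall the construction of $\rho_\pi$ ([HK], \S\S 4--5;
[Tsu], \S 4.4). Let $R\subset K_0[[T]]$ be the $p$-adically completed
divided power envelope of the map from $W[T]$ to the integers of $K$
that sends $T$ to $\pi$. The log-crystalline cohomology over $R[1/p]$
maps onto $D$ at $T=0$. This map has a unique section compatible with
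Frobenius and monodromy, and $\rho_\pi$ is that section evaluated at
$T=\pi$. In our case the cohomology over $R$ is the log de Rham
cohomology of the paved family. In the frame $V$, compatibility with
monodromy forces the section to be
$$x\mapsto\exp\Bigl(-\sum_iN_i\log\frac{u_i(T)}{u_i(0)}\Bigr)x .$$
At $T=\pi$ the two logarithms are $\log s$ and $\log t$. This proves
(ii).

We now determine the structure of $V$. Apply Proposition 1 with $K=\bQp$
and $(s,t)=(p^a,p^b)$. By Lemma 3, (1.1) and (1.3), $V$ is the sum of
the eigenspaces $V_j=V^{\Phi=p^j}$ for $j=0,1,2,3$, of dimensions
$1,2,2,1$. We have $N_iV_j\subset V_{j-1}$, and $V_j$ is orthogonal to
$V_k$ unless $j+k=3$. Let $\epsilon$ be the component of $\omega_0$ in
$V_3$. It is nonzero, because $F^3$ is complementary to $U_2$.

\begin{lemma}
Let $\cA=\bigoplus_{r=0}^3\cA_r$ be the graded algebra of endomorphisms
of $V$ generated by $N_1,N_2$. Then $V$ is free over $\cA$ with basis
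$\epsilon$. There is an isomorphism $\int:\cA_3\to\bQp$ with
$$\textstyle\int N_1^3=\int N_2^3=0,\qquad
\int N_1^2N_2=\int N_1N_2^2=1 .$$
Extend $\int$ by zero in the other degrees, and let $*$ be the
involution of $\cA$ with $N_i^*=-N_i$. Up to a nonzero constant, the
Poincar\'e pairing is $\langle x\epsilon,y\epsilon\rangle=\int x^*y$.
\end{lemma}

{\bf Proof}: A cubic monomial in the $N_i$ has the same value on
$\epsilon$ as on $\omega_0$, so $N_i^3\epsilon=0$. The symmetry
$(x,s)\leftrightarrow(y,t)$ fixes $\omega$, preserves the pairing and
exchanges the $N_i$. Hence
$\langle\omega_0,N_1^2N_2\omega_0\rangle=
\langle\omega_0,N_1N_2^2\omega_0\rangle$,
that is, $N_1^2N_2\epsilon=N_1N_2^2\epsilon$. This vector is nonzero,
since $(aN_1+bN_2)^3\epsilon\ne0$ by (1.2). It follows that
$N_1\epsilon,N_2\epsilon$ are independent, and that
$N_1^2\epsilon,N_2^2\epsilon$ are independent. So $\cA\epsilon=V$, and a
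faithful cyclic module over a commutative ring is free. The formula for
the pairing holds because the $N_i$ are skew.

The product $\cA_1\times\cA_2\to\cA_3$ is a perfect pairing. So $\cA$ is
determined by the four numbers in Lemma 6, and does not depend on
$(a,b)$. Let $I_0$ be the component of degree zero of $I$. By Lemma 5 we
can write
$$\omega=I_0\exp(L_1+L_2+L_3)\,\epsilon,\qquad L_r\in\cA_r[[s,t]],$$
where $L=\sum L_r$ differs from $\log(I/I_0)$ by a constant. Put
$$L_1=(c_1+f_1)N_1+(c_2+f_2)N_2,\qquad q_1=se^{f_1},\quad q_2=te^{f_2},$$
with $c_i\in\bQp$ and $f_i(0,0)=0$. We use $q_1,q_2$ as coordinates. For
$\xi=\xi_1N_1+\xi_2N_2$ in $\cA_1$, let
$\partial_\xi=\sum\xi_iq_i\,\partial/\partial q_i$. The $q_i$ are chosen
so that
\begin{equation}
\nabla_{\partial_\xi}(\omega/I_0)=
(\xi+\partial_\xi L_2+\partial_\xi L_3)\exp(L)\,\epsilon .
\end{equation}
By Griffiths transversality this class lies in $F^2$, so it is
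orthogonal to $\omega$. Since $L+L^*=2L_2$, we obtain
\begin{equation}
\textstyle\int\xi L_2=-\frac12\,\partial_\xi\Psi,\qquad\mbox{where}\quad
\Psi:=\int L_3=\sum_d\psi_d\,q_1^{d_1}q_2^{d_2}.
\end{equation}

The coefficient of $s$ in $I$ is
$(6+33H+54H^2+27H^3)(1-3N_1+6N_1^2)$. We have $\int H^3=6$,
$\int H^2N_1=3$ and $\int HN_1^2=1$. Therefore
\begin{equation}
\psi_{(1,0)}=\psi_{(0,1)}=27\cdot6-162\cdot3+198=-126 .
\end{equation}

Only the constant term of $L$ can depend on $(a,b)$. So by Lemma 5 and
the inverse function theorem, there is $r>0$, depending only on $p$,
with the following properties. The map $(s,t)\mapsto(q_1,q_2)$ is an
automorphism of the polydisc $v>r$ that preserves the valuation of each
coordinate. All the series above converge on this polydisc, and
\begin{equation}
v(\psi_d)\ge-r|d|\qquad(d\ne0).
\end{equation}

\begin{proposition}
In the situation of Proposition 1, assume that $v(s),v(t)>r$. Put
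$$\Lambda_1=(c_1+\log q_1)N_1+(c_2+\log q_2)N_2,\qquad
\Lambda=\Lambda_1+L_2+L_3,$$
evaluated at $(s,t)$. Then, for $\xi\in\cA_1$ and $y\in\cA_2$,
$$g\epsilon=e^\Lambda\epsilon,\qquad
g(\xi\epsilon)=e^\Lambda(\xi+\partial_\xi L_2+\partial_\xi L_3)\epsilon,
\qquad g(y\epsilon)=(1+\Lambda_1)y\epsilon .$$
\end{proposition}

{\bf Proof}: Each right side has the correct leading term, so we need
only check that it lies in the correct step of the Hodge filtration. For
the first two this follows from Proposition 1(ii) and (1). For the
third, $F^1$ is the orthogonal of $F^3$, and
$\int e^{\Lambda^*}(1+\Lambda_1)y=0$.

\section{The choice of parameters}

Let $k\ge2$ be an integer, and put
$$a=p^k,\qquad b=p^k+1,\qquad n=aN_1+bN_2,$$
$$\xi=a(a+2b)N_1-b(2a+b)N_2 .$$
By Lemma 6, $\int n^2N_1=b(2a+b)$ and $\int n^2N_2=a(a+2b)$. So $\xi$
spans the kernel of $n^2$ on $\cA_1$.

Choose $m$ such that $(ma,mb)$ has an admissible fan. By \S 4 this fixes
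$\Phi$ and the constants $c_1,c_2$. Choose units $\kappa_1,\kappa_2$ in
$\overline{\bQ}_p$ with $\log\kappa_i=-c_i$, and consider the curve
\begin{equation}
q_1=\kappa_1z^a,\qquad q_2=\kappa_2z^b .
\end{equation}
On it we have $\Lambda_1=(\log z)\,n$, for every branch of the
logarithm. Let $h(z)$ be the restriction of $\partial_\xi\Psi$ to this
curve. The restriction of $\partial_n\partial_\xi\Psi$ is then $zh'(z)$.

\begin{lemma}
Put $\nu=2k+v(2)$. For all large $k$ there is
$z\in\bQp(\kappa_1,\kappa_2)$ with $v(z)=\nu$, $h'(z)=0$ and
$h(z)\ne0$.
\end{lemma}

{\bf Proof}: Write $d\cdot n=d_1a+d_2b$ and
$d\cdot\xi=d_1\xi_1+d_2\xi_2$; both are integers. By (3),
$$h(z)=-126\,a(a+2b)\kappa_1z^a+126\,b(2a+b)\kappa_2z^{a+1}
+\sum_{|d|\ge2}(d\cdot\xi)\,\psi_d\,\kappa^dz^{d\cdot n}.$$
The numbers $b$ and $2a+b=3p^k+1$ are units, and $a+2b=3p^k+2$ has
valuation $v(2)$. So
$$z_0=\frac{a^2(a+2b)\kappa_1}{b^2(2a+b)\kappa_2}$$
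has valuation $\nu$. Let $z=z_0w$, and divide $zh'(z)$ by
$126\,b^2(2a+b)\kappa_2z_0^{a+1}$. The result is
$$w^a(w-1)+\sum_{|d|\ge2}\delta_d\,w^{d\cdot n}.$$
Since $d\cdot n\ge a|d|$, the bound (4) gives
\begin{equation}
v(\delta_d)\ge(|d|-2)(a\nu-r)+(a-1)\nu-2r-v(126).
\end{equation}
Recall that $r$ does not depend on $k$. For large $k$, the right side of
(6) is positive for all $|d|\ge2$ and tends to infinity with $|d|$. By
Hensel's lemma there is a root $w$ with $v(w-1)>0$. Take $z=z_0w$.

At this point the first term of $h(z)$ has valuation
$v(126)+a\nu+\nu-k$, and the second has valuation $v(126)+a\nu+\nu$. The
estimate that gave (6) shows that all the other terms have still larger
valuation. Hence $h(z)\ne0$.

Fix such $k$ and $z$, with $a\nu>r$, and let $(s,t)$ be the point with
coordinates (5). Let $K$ be a finite extension of
$\bQp(\kappa_1,\kappa_2)$ in which $\ord z$ is divisible by $m$. Put
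$Y=Y_{s,t}$. Propositions 1 and 2 apply to $Y$, and its monodromy
operator $N$ is a nonzero multiple of $n$. We have
$T_j\otimes\bQp=V_j$. Set
$$\alpha=\xi\epsilon\in V_2,\qquad\beta=N\alpha\in V_1 .$$
By (1.2), $\alpha$ spans the kernel of $N^2$ on $V_2$, and $\beta$ spans
the kernel of $N$ on $V_1$.

\begin{proposition}
There is $\lambda\in K$ such that
$$g\beta=\beta,\qquad g\alpha=\alpha+\lambda\beta+g_2\alpha,
\qquad g_2\alpha\ne0 .$$
Moreover $g_1$ preserves the $K$-span of
$\epsilon,n\epsilon,n^2\epsilon,n^3\epsilon$.
\end{proposition}

{\bf Proof}: We use Proposition 2, with $\Lambda_1=(\log z)n$. Since
$n\beta=0$, we have $g\beta=\beta$. By (2) and Lemma 7,
$$\textstyle\int n\,\partial_\xi L_2=\int\xi\,\partial_nL_2
=-\frac12\,zh'(z)=0 .$$
So $\partial_\xi L_2$ is a multiple of $n\xi$, and $\partial_nL_2$ is a
multiple of $n^2$. The first fact shows that
$g_1\alpha=(\Lambda_1\xi+\partial_\xi L_2)\epsilon$ is a multiple of
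$\beta$. The second gives the last assertion. Finally
$g_2\alpha=y\epsilon$, where
$$y=\tfrac12\Lambda_1^2\xi+L_2\xi+\Lambda_1\partial_\xi L_2
+\partial_\xi L_3\ \in\cA_3\otimes K.$$
The first and third terms vanish. By (2),
$\int y=-\frac12h(z)+h(z)=\frac12h(z)\ne0$.

\section{The counterexamples}

Let $E$ be a Tate curve over $K$ with parameter $q$. The module $D$ of
$H^1(E)$ has a basis $e_1,e_0$ with $\Phi e_j=p^je_j$, $Ne_1=e_0$ and
$$ge_1=e_1\pm\frac{\log q}{\ord q}\,e_0,$$
where the sign depends only on conventions. Take
$q=\pi^M\exp(\pm M\lambda)$, with $M\ge3$ so divisible by $p$ that the
exponential converges. Then $ge_1=e_1+\lambda e_0$. We keep this curve
$E$ and the threefold $Y$ of \S 5.

\begin{theorem}
For every prime $p$ there are a finite extension $K$ of $\bQp$, a smooth
projective threefold $Y$ over $K$ with split totally degenerate
reduction, and a Tate curve $E$ over $K$, such that:
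\begin{itemize}
\item[(i)] the graded space $T$ attached to $H^3(Y)$ is a direct sum of
stable subspaces $T'\oplus T''$, and $(T'',\tN)$ is isomorphic to the
structure attached to $H^1(E)(-1)$;
\item[(ii)] $H^3(\Yb,\bQp)$ has no nonzero class of coniveau one, and
the Abel--Jacobi map to $J^2(Y)(K)\otimes\bQ$ vanishes on cycles
algebraically equivalent to zero.
\end{itemize}
For $2\le i\le d-1$, the same statements hold for
$H^{2i-1}(Y\times\bP^{d-3})$, with $H^1(E)(1-i)$, coniveau $i-1$ and
$J^i$.
\end{theorem}

{\bf Proof}: Let $T'$ be generated by $T_3$ under $N$. Let $T''$ be the
sum of the kernel of $N^2$ on $T_2$ and the kernel of $N$ on $T_1$. By
(1.2) these are rational subspaces, and $T=T'\oplus T''$. Both are
stable, by Lemma 1(ii) and Proposition 3. The map
$\alpha\mapsto e_1$, $\beta\mapsto e_0$ identifies the filtered
$(\Phi,N)$-submodule of $U_2/U_0$ spanned by $T''$ with the module of
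$H^1(E)(-1)$. After multiplication by a scalar this map is rational,
since the graded pieces are lines and $N$ is rational on both sides.
This proves (i).

Let $C\subset H^3(\Yb,\bQp)$ be the subspace of classes of coniveau one.
It is stable under $G$. Over a finite extension of $K$ it is a quotient
of $H^1(S)(-1)$ for a smooth projective surface $S$, not necessarily
connected. Hence $D'=D_{st}(C)$ lies in $D_1\oplus D_2$. Under an
embedding of $K$ in ${\bf C}$, the space $C$ comes from a rational Hodge
substructure of the primitive cohomology $H^3$. So the Poincar\'e
pairing is nondegenerate on $C$, and $D'$ has components of the same
dimension in $D_1$ and $D_2$.

If $C\ne0$, then $D'$ contains a nonzero element of $D_2$. This is
killed by $N^2$, since $D'\cap D_0=0$. So $\alpha\in D'$. A
subrepresentation of an ordinary representation is ordinary, so $D'_K$
is stable under $g$. This contradicts $g_2\alpha\ne0$. Thus $C=0$, and
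by comparison with singular cohomology the same holds for
$\bQ_\ell$-coefficients.

Over a finite extension of $K$, an algebraically trivial cycle is the
image of a divisor of degree zero on a curve under a correspondence.
That correspondence maps $H^1$ of the curve into the classes of coniveau
one, so it acts as zero. The $\ell$-adic Abel--Jacobi invariants of the
cycle with $\bQ_\ell$-coefficients therefore vanish for all $\ell$,
including $p$. The Abel--Jacobi map of [RX2] is induced by these, which
proves (ii).

For the last assertion, use Lemma 3 and the isomorphism
$H^{2i-1}(Y\times\bP^{d-3})\cong H^3(Y)(2-i)$. This isomorphism and its
inverse are given by correspondences.

\begin{theorem}
Let $p$ be any prime and let $2\le i\le d-2$. The variety
$X=Y\times E\times\bP^{d-4}$ has dimension $d$ and split totally
degenerate reduction. Moreover:
\begin{itemize}
\item[(i)] the kernel of $\tN$ on $T^0_i\otimes\bQ_p$ equals the kernel
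of $N$, and so is defined over $\bQ$;
\item[(ii)] $H^{2i}(\Xb,\bQp(i))^G$ has codimension one in this kernel,
and is spanned by algebraic cycles.
\end{itemize}
In particular, some element of $T^0_i$ is killed by $\tN$ and is not
even a $\bQp$-linear combination of algebraic cycles. Thus {\rm (HT)} is
false for $X$.
\end{theorem}

{\bf Proof}: The reduction is split totally degenerate by Lemma 3. Since
$h^{1,0}(Y)=h^{2,0}(Y)=0$, the even cohomology of $Y$ is algebraic and
its only odd cohomology is $H^3$. So
$$H^{2i}(\Xb,\bQp(i))=
A\ \oplus\ \bigl(H^3(\Yb,\bQp)\otimes H^1(\Eb,\bQp)\bigr)(2),$$
where $A$ is spanned by cycles on $\Xb$. The module $D$ of $A$ has a
single slope, so $N=0$ and $g=1$ on it. By Lemma 1, $A$ is fixed by $G$
and killed by $\tN$. Taking traces, we see that it is spanned by cycles
defined over $K$.

In the second summand, the relevant graded piece consists of the
elements $x\otimes e_0+y\otimes e_1$ with $x\in V_2$ and $y\in V_1$.
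Such an element is killed by $N$ exactly when $y=-Nx$ and $N^2x=0$. So
the kernel of $N$ is the line spanned by
$$\gamma=\alpha\otimes e_0-\beta\otimes e_1 .$$
By Proposition 3 and the choice of $E$,
$$g\gamma=(\alpha+\lambda\beta+g_2\alpha)\otimes e_0
-\beta\otimes(e_1+\lambda e_0)=\gamma+g_2\alpha\otimes e_0 .$$
Thus $g_1\gamma=0$ and $g\gamma\ne\gamma$. By Lemma 1, $\gamma$ is
killed by $\tN$ and is not Galois invariant. This proves (i) and (ii).

Finally, the conditions of Lemma 1(i) are unchanged by a finite
extension of $K$. Hence every cycle on $\Xb$ has its class in $A$, while
the rational kernel of $N$ does not lie in $A$.

\begin{remark}
\begin{itemize}
\item[(i)] The range in Theorem 2 is the largest possible. The statement
{\rm (HT)} is trivial for $i=0,d$ and known for $i=1$, and the case
$i=d-1$ follows from the case $i=1$ by the hard Lefschetz theorem.

\item[(ii)] The examples are Zariski dense in the family. The $k$-th one
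has $v(s)=p^k\nu$ and $v(t)=(p^k+1)\nu$, with $\nu\ge2k$. So for large
$k$, any given nonzero polynomial in $s,t$ has a single term of smallest
valuation at that point.

\item[(iii)] If $\tN x=0$, the next obstruction to lifting $x\in T_j$ to
an invariant lies in $T_{j-2}\otimes H^1(K,\bQp(2))$. It vanishes
exactly when $g_2x=0$, by the proof of Lemma 1. This is the group
related to $K_3(K)$ in [RX2], Remark 17(ii), where it appears as a
target for a secondary Abel--Jacobi map. Theorem 2 shows that it is
already needed to decide which classes are algebraic.

\item[(iv)] The natural correction of {\rm (HT)} is that $x\in T^0_i$
should be algebraic when $Nx=0$ and $g_rx=0$ for {\rm all} $r\ge1$. This
is a semi-stable form of the $p$-adic variational Hodge conjecture. By
Theorem 2(ii) it holds in our examples. We have no proof of it in
general.
\end{itemize}
\end{remark}

\centerline{\bf References}

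\begin{itemize}
\item[{\bf [Ba]}] V. Batyrev, Dual polyhedra and mirror symmetry for
Calabi--Yau hypersurfaces in toric varieties, J. Algebraic Geom. 3
(1994) 493--535.
\item[{\bf [DK]}] V. Danilov and A. Khovanskii, Newton polyhedra and an
algorithm for computing Hodge--Deligne numbers, Math. USSR Izvestiya 29
(1987) 279--298.
\item[{\bf [De1]}] P. Deligne, \'Equations diff\'erentielles \`a points
singuliers r\'eguliers, Lecture Notes in Mathematics 163, 1970.
\item[{\bf [De2]}] P. Deligne, Local behavior of Hodge structures at
infinity, in Mirror Symmetry II, AMS/IP Stud. Adv. Math. 1 (1997)
683--699.
\item[{\bf [DKMM]}] M. Demirtas, M. Kim, L. McAllister and J. Moritz,
Vacua with small flux superpotential, Phys. Rev. Lett. 124 (2020)
211603.
\item[{\bf [GL]}] O. Gregory and C. Liedtke, $p$-adic Tate conjectures
and abeloid varieties, Doc. Math. 24 (2019) 1879--1934.
\item[{\bf [Gr]}] M. Gros, Classes de Chern et classes de cycles en
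cohomologie de Hodge--Witt logarithmique, M\'em. Soc. Math. France 21
(1985).
\item[{\bf [Ha]}] U. Hartl, Semi-stability and base change, Arch. Math.
77 (2001) 215--221.
\item[{\bf [HKTY]}] S. Hosono, A. Klemm, S. Theisen and S.-T. Yau,
Mirror symmetry, mirror map and applications to complete intersection
Calabi--Yau spaces, Nuclear Phys. B 433 (1995) 501--552.
\item[{\bf [HK]}] O. Hyodo and K. Kato, Semi-stable reduction and
crystalline cohomology with logarithmic poles, Ast\'erisque 223 (1994)
221--268.
\item[{\bf [IKN]}] L. Illusie, K. Kato and C. Nakayama, Quasi-unipotent
logarithmic Riemann--Hilbert correspondences, J. Math. Sci. Univ. Tokyo
12 (2005) 1--66.
\item[{\bf [Ka]}] K. Kato, Logarithmic structures of Fontaine--Illusie,
in Algebraic Analysis, Geometry and Number Theory, Johns Hopkins
University Press, 1989, 191--224.
\item[{\bf [KKMS]}] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat,
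Toroidal Embeddings I, Lecture Notes in Mathematics 339, 1973.
\item[{\bf [R]}] W. Raskind, A generalized Hodge--Tate conjecture for
algebraic varieties with totally degenerate reduction over $p$-adic
fields, in Algebra and Number Theory, Hindustan Book Agency, 2005.
\item[{\bf [RX1]}] W. Raskind and X. Xarles, On the \'etale cohomology
of algebraic varieties with totally degenerate reduction over $p$-adic
fields, J. Math. Sci. Univ. Tokyo 14 (2007).
\item[{\bf [RX2]}] W. Raskind and X. Xarles, On $p$-adic intermediate
Jacobians, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0601401.
\item[{\bf [St]}] J. Steenbrink, Limits of Hodge structures, Invent.
Math. 31 (1976) 229--257.
\item[{\bf [To]}] B. Totaro, Chow groups, Chow cohomology, and linear
varieties, Forum Math. Sigma 2 (2014) e17.
\item[{\bf [Tsu]}] T. Tsuji, $p$-adic \'etale cohomology and crystalline
cohomology in the semi-stable reduction case, Invent. Math. 137 (1999)
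233--411.
\item[{\bf [Vo]}] V. Vologodsky, On the $N$-integrality of instanton
numbers, arXiv:0707.4617.
\item[{\bf [Y]}] G. Yamashita, The $p$-adic Lefschetz $(1,1)$ theorem in
the semistable case, and the Picard number jumping locus, Math. Res.
Lett. 18 (2011).
\end{itemize}

\end{document}
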